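\documentclass{article}

\usepackage[dvipsnames]{xcolor}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\defn}[1]{\textcolor{purple}{\emph{#1}}}
\DeclareMathOperator{\adm}{adm}

\title{Rigid graphs with few locations beyond surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $c_d(G)$ denote the least number of distinct points needed to realize a generically rigid graph $G$ as an infinitesimally rigid framework in $\R^d$. We ask which classes of graphs have bounded $c_d$. In the plane, we prove that excluding any fixed subdivision is enough, and we obtain the asymptotically exact bounds $\sqrt{6g}$ for graphs of Euler genus $g$ and $\sqrt{2n}$ for graphs with $n$ vertices. In every dimension $d\geq 2$, we prove that $c_d$ is at most quadratic in the treewidth, and we characterize the classes whose blow-ups have bounded $c_d$: they are the classes of bounded $\infty$-admissibility. For every $d\geq 4$, we also construct minimally rigid graphs with no $K_{d+45}$ minor and with $c_d$ arbitrarily large. This decides, in every dimension other than three, whether an excluded minor forces rigidity with few locations.
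\end{abstract}

%============================================================================
\section{Introduction}
%============================================================================

A rigid graph can often be realized rigidly with many of its vertices placed at the same point. This paper is about the number of different points that are needed. We first fix some terminology from rigidity theory. The surveys in~\cite{Wsurvey} and~\cite{Diestel} contain the standard facts about rigidity and graphs that we use.

Graphs are finite and simple. A \defn{framework} in $\R^d$ is a pair $(G,p)$, where $G$ is a graph and $p:V(G)\to\R^d$ is a map, which need not be injective. The points of $p(V(G))$ are its \defn{locations}. Each edge $vw$ imposes the linear equation
\[
(p(v)-p(w))\cdot(\dot p(v)-\dot p(w))=0
\]
on the velocities $\dot p:V(G)\to\R^d$. The matrix of this system is the \defn{rigidity matrix}, and its solutions are the \defn{motions} of $(G,p)$. A motion is \defn{trivial} if it is induced by an infinitesimal isometry of $\R^d$. The framework is \defn{infinitesimally rigid} if all its motions are trivial, and \defn{independent} if the rows of its rigidity matrix are linearly independent.

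A framework, or a finite set of points, is \defn{generic} if its coordinates are algebraically independent over $\Q$. A graph is \defn{$d$-rigid} if its generic frameworks in $\R^d$ are infinitesimally rigid, \defn{$d$-independent} if they are independent, and \defn{minimally $d$-rigid} if both hold. Every $d$-independent subgraph of a $d$-rigid graph extends to a minimally $d$-rigid spanning subgraph.

For a $d$-rigid graph $G$, let $c_d(G)$ be the least number of locations of an infinitesimally rigid framework $(G,p)$ in $\R^d$. We say that $c_d$ is \defn{bounded} on a class of graphs if it is bounded on the $d$-rigid members of the class. By observations of Fekete and Jord\'an~\cite{FJ05}, we always have $c_1(G)\leq 2$, while $c_d$ is unbounded on the class of all graphs when $d\geq2$. The main positive results are the following.

\begin{thm}[Adiprasito and Nevo~\cite{AN}]\label{thm:AN}
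Every triangulation $G$ of the sphere has $c_3(G)\leq 76$, and $c_3$ is bounded on the triangulations of each fixed closed surface.
\end{thm}

\begin{thm}[Kir\'aly~\cite{Kir}]\label{thm:Kir}
Every planar $2$-rigid graph $G$ has $c_2(G)\leq 26$, and every $2$-rigid graph $G$ with $n$ vertices has $c_2(G)=O(\sqrt n)$.
\end{thm}

Kir\'aly also obtained a bound of order $\sqrt g$ for surfaces of Euler genus $g$. These results suggest asking whether the surface can be replaced by an arbitrary excluded minor, and what can be said about general rigid graphs in higher dimensions.

We start with the plane. Let $\tau(G)$ be the largest average degree of a graph $F$ such that $G$ contains a subdivision of $F$ in which every edge is subdivided at least once.

\begin{thm}\label{thm:plane}
Every $2$-rigid graph $G$ satisfies $c_2(G)\leq \tau(G)+8\sqrt{\tau(G)}+49$.
\end{thm}

For planar graphs this is weaker than Theorem~\ref{thm:Kir}, but its leading term cannot be improved.

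\begin{cor}\label{cor:plane}
\begin{enumerate}
\item[(a)] For every $t$, the parameter $c_2$ is bounded on the graphs with no subdivision of $K_t$. In particular, it is bounded on every proper minor-closed class.
\item[(b)] The maximum of $c_2$ over the $2$-rigid graphs that embed on a given surface of Euler genus $g$ is $(1+o(1))\sqrt{6g}$.
\item[(c)] The maximum of $c_2$ over the $2$-rigid graphs with $n$ vertices is $(1+o(1))\sqrt{2n}$.
\end{enumerate}
\end{cor}

Our second result holds in all dimensions. A \defn{fan} from a vertex $v$ to a set $U\not\ni v$ is a family of paths from $v$ to $U$ that pairwise meet only in $v$. The \defn{admissibility} $\adm(G)$ is the least $k$ for which $V(G)$ can be ordered so that every fan from a vertex to the set of earlier vertices has at most $k$ paths. This is the $\infty$-admissibility of Dvo\v{r}\'ak~\cite{Dvorak}. It does not increase on passing to a subgraph, and it is at most the treewidth and at most the maximum degree.

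\begin{thm}\label{thm:adm}
Every $d$-rigid graph $G$ with $n$ vertices satisfies
\[
c_d(G)\leq \left(\tfrac d2\adm(G)+1\right)^2\qquad\text{and}\qquad c_d(G)=O_d(n^{2/3}).
\]
\end{thm}

Admissibility turns out to be exactly the right parameter once each vertex may be replaced by a bounded number of copies. The \defn{$k$-blow-up} $G\boxtimes K_k$ is obtained by replacing each vertex of $G$ by a clique of size $k$ and joining two cliques completely whenever the corresponding vertices are adjacent. For a class $\mathcal G$, let $\mathcal G^{(k)}$ consist of all subgraphs of $k$-blow-ups of members of $\mathcal G$.

\begin{thm}\label{thm:char}
For every $d\geq 2$ and every class of graphs $\mathcal G$, the following are equivalent.
\begin{enumerate}
\item[(i)] The graphs in $\mathcal G$ have bounded admissibility.
\item[(ii)] For every $k$, the parameter $c_d$ is bounded on $\mathcal G^{(k)}$.
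\item[(iii)] The parameter $c_d$ is bounded on $\mathcal G^{(4d)}$.
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:adm} and the grid theorem, excluding a planar minor bounds $c_d$ in every dimension. Our last result shows that, from dimension four on, excluding an arbitrary minor does not.

\begin{thm}\label{thm:negative}
For all $d\geq4$ and $t\geq 2$, there exists a minimally $d$-rigid graph $G$ with $O_d(t^4)$ vertices and no $K_{d+45}$ minor such that $c_d(G)\geq t$.
\end{thm}

We have not been able to settle the corresponding question in dimension three, where we expect the same answer as in the plane.

\begin{conj}
The parameter $c_3$ is bounded on every proper minor-closed class.
\end{conj}

\subsection{Motivation}

Nevo and Tarabykin~\cite{NT} and Clinch, Dewar, Fuladi, Gorsky, Huynh, Kastis, Nakamoto, Nixon and Servatius~\cite{Clinch} looked for rigid planar spanning subgraphs of triangulated surfaces in order to apply Theorem~\ref{thm:Kir}. In particular, it is shown in~\cite{Clinch} that a triangulation of an orientable surface with sufficiently large facewidth contains a spanning triangulated sphere with holes, and hence has $c_2\leq26$. The question behind that work is how small $c_d(G)$ is for a given rigid graph $G$. Corollary~\ref{cor:plane} shows that planarity is not essential to this approach, since any rigid spanning subgraph that avoids a fixed subdivision gives a constant bound.

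The proofs of Theorems~\ref{thm:AN} and~\ref{thm:Kir} depend on inductive constructions, namely vertex splitting and Henneberg moves. Our proof of Theorem~\ref{thm:plane} is of the same kind. It uses the observation from~\cite{AN} that a polynomial of bounded degree cannot vanish on a large generic set, and the device from~\cite{Kir} of recording pairs of vertices that must be kept apart. The new point is to reduce only those vertices whose removal creates a very restricted kind of pair. Theorem~\ref{thm:adm} needs no inductive construction. Its proof counts the algebraically independent numbers that can pass through a separator, in the spirit of Kalorkoti's method in algebraic complexity~\cite{Kal}. The construction for Theorem~\ref{thm:negative} is built from complete bipartite frameworks, whose stresses and motions were described by Bolker and Roth~\cite{BR} and Whiteley~\cite{Wbip}.

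%============================================================================
\section{The plane}
%============================================================================

We begin with Theorem~\ref{thm:plane}. We need the standard properties of Henneberg moves; see~\cite[Section~2]{Wsurvey}.

\begin{fact}\label{fact:henneberg}
Let $v$ be a vertex of a graph $H$, and let $q:V(H)\setminus\{v\}\to\R^2$.
\begin{enumerate}
\item[(a)] If $v$ has degree at most $2$, its neighbours have distinct locations, and $(H-v,q)$ is independent, then $q$ extends to an independent framework of $H$.
\item[(b)] If $v$ has degree $3$ and $H$ is $2$-independent, then $v$ has nonadjacent neighbours $a,b$ such that $H-v+ab$ is $2$-independent. If $(H-v+ab,q)$ is independent and the three neighbours of $v$ are not collinear, then $q$ extends to an independent framework of $H$.
\end{enumerate}
\end{fact}

Let $H$ be $2$-independent and $U\subseteq V(H)$. A map $p:U\to\R^2$ is \defn{good} for $H$ if it extends to an independent framework of $H$. A \defn{$U$-reduction} is one of the following operations at a vertex $v\notin U$.
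\begin{itemize}
\item If $v$ has degree at most $2$, delete $v$. If $v$ had two neighbours in $U$, \defn{record} this pair.
\item If $v$ has degree $3$ and at most one neighbour in $U$, replace $H$ by a $2$-independent graph $H-v+ab$ as in Fact~\ref{fact:henneberg}(b). Nothing is recorded.
\end{itemize}

\begin{lem}\label{lem:reduce}
Let $H$ be $2$-independent and $U\subseteq V(H)$.
\begin{enumerate}
\item[(a)] Let $H'$ arise from $H$ by a $U$-reduction. If $p:U\to\R^2$ is good for $H'$, and is injective on the recorded pair if there is one, then $p$ is good for $H$.
\item[(b)] If $H$ has no $U$-reduction, then $\sum_{u\in U}\deg_H(u)\leq 8|U|$.
\end{enumerate}
\end{lem}

\begin{proof}
The independent extensions of $p$ to $H'$ form a nonempty open subset of $(\R^2)^{V(H')\setminus U}$. If at most one neighbour of $v$ lies in $U$, we may therefore choose an extension in which the neighbours of $v$ are affinely independent. If two neighbours lie in $U$, they are the only neighbours and have distinct locations by assumption. In both cases (a) follows from Fact~\ref{fact:henneberg}.

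For (b), let $D$ be the sum in question. Every vertex outside $U$ has degree at least $3$. Those of degree exactly $3$ have at least two neighbours in $U$, so there are at most $D/2$ of them. Hence
\[
D+4|V(H)\setminus U|-D/2\leq 2|E(H)|\leq 4|V(H)|,
\]
which gives $D\leq 8|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We may assume that $G$ is minimally $2$-rigid. Put $n:=|V(G)|$, $\tau:=\tau(G)$ and $\lambda:=6+\sqrt\tau$. Let $S\subseteq\R^2$ be a generic set of $\lfloor\tau+8\lambda\rfloor+1$ points. It suffices to find an independent framework of $G$ with all locations in $S$.

We define sets $U_i$ of size $i$ and graphs $H_i$ for $i=n,n-1,\dots,0$, starting with $U_n:=V(G)$ and $H_n:=G$. Given $U_i$ and $H_i$ with $i\geq1$, choose $u_i\in U_i$ as described below and put $U_{i-1}:=U_i\setminus\{u_i\}$. Obtain $H_{i-1}$ from $H_i$ by performing $U_{i-1}$-reductions for as long as possible. Let $F_i$ be the graph on $U_i$ whose edges are the pairs in $U_i$ recorded on the way from $G$ to $H_i$.

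At every stage, the edges of the current graph correspond to internally disjoint paths of $G$ whose interior vertices have already been deleted. When a pair is recorded, two of these paths combine to a path of length at least two that joins the pair, and the interior of this path is never used again. Thus $G$ contains a subdivision of $F_i$ with every edge subdivided, and so $F_i$ has average degree at most $\tau$. By Lemma~\ref{lem:reduce}(b) and averaging, we can choose $u_i$ with
\begin{equation}\label{eq:choice}
\deg_{F_i}(u_i)+\lambda\deg_{H_i}(u_i)\leq\tau+8\lambda .
\end{equation}

We claim that for each $i$ there is a map $p:U_i\to S$ which is good for $H_i$ and is a proper colouring of $F_i$. The case $i=n$ proves the theorem. The case $i=0$ is trivial, so suppose that $p$ has been found for $i-1$. By Lemma~\ref{lem:reduce}(a), it extends to an independent framework $(H_i,q)$. Choose a nonzero maximal minor of the rigidity matrix of $(H_i,q)$ and regard it as a polynomial in the position of $u_i$. Its degree is at most $D:=\deg_{H_i}(u_i)$. Since $S$ is generic, no curve of degree at most $D$ contains $\binom{D+2}{2}$ points of $S$. Hence the minor vanishes on at most $D(D+3)/2$ points of $S$.

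By~\eqref{eq:choice}, we have $D+3\leq 11+\tau/\lambda\leq2\lambda$, so there are at most $\lambda D$ such points. Using~\eqref{eq:choice} again, some point of $S$ is neither one of them nor the location of a neighbour of $u_i$ in $F_i$. Let $p(u_i)$ be this point. Then $p$ is good for $H_i$. Since $F_i-u_i\subseteq F_{i-1}$, it also colours $F_i$ properly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Graphs with no subdivision of $K_t$ have bounded average degree by a theorem of Mader~\cite{Mader}, and this gives (a).

Let $F$ attain $\tau:=\tau(G)$, so that $|V(F)|>\tau$. If $G$ embeds on a surface of Euler genus $g$, then $|E(F)|\leq3|V(F)|+3g$, and so $\tau\leq 6+\sqrt{6g}$. If $G$ has $n$ vertices, then $|E(F)|\leq n$, and so $\tau\leq\sqrt{2n}$. This proves the upper bounds in (b) and (c).

For the lower bounds we use the usual example (see~\cite{FJ05,Kir}). Take a minimally $2$-rigid graph on $t$ vertices, and for each pair of its vertices add a new vertex adjacent to exactly that pair. The result is minimally $2$-rigid, and the $t$ original vertices need distinct locations. It has $\binom{t+1}2$ vertices, and further vertices of degree $2$ may be added to reach any larger order. It embeds on every surface on which $K_t$ embeds, so for (b) the Map Colour Theorem~\cite{Ringel} allows $t=(1-o(1))\sqrt{6g}$.
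\end{proof}

%============================================================================
\section{The bounded admissibility case}
%============================================================================

We now turn to Theorems~\ref{thm:adm} and~\ref{thm:char}. The upper bounds come from the following lemma, which moves one vertex into a prescribed set without disturbing anything beyond a small separator. The degree of the vertex plays no role.

\begin{lem}\label{lem:move}
Let $(G,p)$ be an independent framework in $\R^d$, let $X$ be a set of at most $k$ vertices, let $A$ be the vertex set of a component of $G-X$, and let $v\in A$. If $S\subseteq\R^d$ is a generic set of $\lfloor(dk/2+1)^2\rfloor$ points, then there is an independent framework $(G,q)$ such that $q(v)\in S$ and $q$ agrees with $p$ outside $A$.
\end{lem}

\begin{proof}
Let $E_1$ be the set of edges with an end in $A$, and let $E_2$ be the set of remaining edges. Let $L\subseteq\R^{d|X|}$ consist of those linear combinations of the rows of $E_2$ that are supported on the columns of $X$. Choose a basis $\mathcal B$ of $L$ in reduced echelon form. At most $(dk)^2/4$ of its entries differ from $0$ and $1$. Let $\mathbb F$ be the field generated by these entries and the coordinates of $p(X)$. Its transcendence degree over $\Q$ is at most $(dk)^2/4+dk$, which is less than $|S|$.

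Let $q$ agree with $p$ outside $A$. The rows of $E_2$ do not depend on $q$, are linearly independent, and vanish on the columns of $A$. The rows of $E_1$ are supported on the columns of $A\cup X$. Therefore $(G,q)$ is independent if and only if the rows of $E_1$, together with $\mathcal B$, are linearly independent. This holds for $q=p$. Hence some maximal minor of the matrix formed by these rows is a nonzero polynomial $P$ in the coordinates of $q|_A$, with coefficients in $\mathbb F$.

Some $s\in S$ has coordinates that are algebraically independent over $\mathbb F$. Indeed, otherwise adjoining all coordinates of $S$ to $\mathbb F$ would give a field of transcendence degree less than $|S|+(d-1)|S|$ over $\Q$, although $S$ is generic. After substituting $s$ for $q(v)$, the polynomial $P$ is still nonzero. We can therefore place the other vertices of $A$ so that $P$ does not vanish.
\end{proof}

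\begin{proof}[Proof of Theorem~\ref{thm:adm}]
We may assume that $G$ is minimally $d$-rigid. Let $v_1,\dots,v_n$ be an ordering attaining $k:=\adm(G)$, and fix $S$ as in Lemma~\ref{lem:move}. By Menger's theorem, for each $i$ there is a set $X_i\not\ni v_i$ of at most $k$ vertices such that the component of $G-X_i$ containing $v_i$ contains no earlier vertex. Starting from a generic framework, apply Lemma~\ref{lem:move} to $v_1,\dots,v_n$ in turn. No step moves an earlier vertex, so we end with an independent framework with all locations in $S$. This proves the first bound.

For the second, let $k:=\lceil n^{1/3}\rceil$, and apply Lemma~\ref{lem:move} with $A=\{v\}$ to each vertex $v$ of degree at most $k$. At most $2dn/k$ vertices have larger degree. Hence $c_d(G)\leq(dk/2+1)^2+2dn/k$.
\end{proof}

For the converse we must find paths in a graph of large admissibility. The first step of the next proof is a form of Wei{\ss}auer's comparison of admissibility with the block number~\cite{Weiss}. The use of two mutually intersecting families of paths follows Reed and Wood~\cite{RW}.

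\begin{lem}\label{lem:paths}
For every $t\geq2$ there exists $k$ with the following property. If $\adm(G)\geq k$, then $G$ has a set $T$ of $t$ vertices and, for each pair $e\subseteq T$, a path $P_e$ of length at least two that joins the vertices of $e$ and is otherwise disjoint from $T$, such that each vertex outside $T$ lies on at most three of these paths.
\end{lem}

\begin{proof}
Let $m$ be large compared with $t$, and let $k$ be large compared with $m$. There is a nonempty set $U$ such that each $u\in U$ has a fan of $k$ paths to $U\setminus\{u\}$. Otherwise we could build, from last vertex to first, an ordering showing that $\adm(G)<k$.

Among the separations $(A,B)$ of $G$ of order at most $2m$ with $W:=U\setminus B\neq\emptyset$, choose one with $|A|$ minimum. Considering a fan from a vertex of $W$ shows that $|W|\geq k-2m$. Suppose that $(C,D)$ is a separation of order at most $m$ such that $W$ meets both $C\setminus D$ and $D\setminus C$. By symmetry, we may assume that at most $m$ vertices of $A\cap B$ lie in $C\setminus D$. Then $(A\cap C,B\cup D)$ contradicts the choice of $(A,B)$. So, by Menger's theorem, any two nonadjacent vertices of $W$ are joined by $m$ internally disjoint paths.

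If $W$ contains a clique of size $t^2$, the lemma is immediate. Otherwise Ramsey's theorem gives a stable set $T\subseteq W$ of size $t$. For each pair $e\subseteq T$, let $\mathcal P_e$ consist of the interiors of $m-t$ internally disjoint paths that join the vertices of $e$ and avoid the rest of $T$. By repeated use of the bipartite Ramsey theorem, we may shrink each $\mathcal P_e$ to $t^2$ paths so that, for all $e\neq e'$, either every path of $\mathcal P_e$ meets every path of $\mathcal P_{e'}$, or none does. In the first case call $e$ and $e'$ adjacent. The components of the resulting graph on the pairs use disjoint sets of vertices of $G$, so we may treat them separately. For a component consisting of one pair $e$, any path of $\mathcal P_e$ will do.

Consider a component with $r\geq2$ pairs, and let $\mathcal P$ and $\mathcal Q$ be the families of two adjacent pairs in it. Let $Z$ contain exactly one vertex of each path of $\mathcal P$. Form the union of all paths of the component. For each of its pairs $e$ and each $u\in e$, add a source $(e,u)$ joined to the neighbours of $u$ on the paths of $\mathcal P_e$. Since $2r\leq t^2$, a set of fewer than $2r$ vertices misses some source and some path from each family, and together these form a connected subgraph that meets $Z$. By Menger's theorem, there are $2r$ disjoint paths from the sources to $Z$.

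Give each pair $e$ the two paths that start at its sources, the two members of $\mathcal P$ on which they end, and its own member of $\mathcal Q$. Their union yields a path $P_e$ as required. We have used three families of disjoint paths, so each vertex outside $T$ is used at most three times.
\end{proof}

Both of our lower bound constructions attach pieces to a rigid base. The following standard fact allows us to hold the base still.

\begin{fact}\label{fact:pin}
Let $G_0$ be a minimally $d$-rigid subgraph of $G$ with at least $d+1$ vertices. Then $(G,p)$ is independent if and only if $(G_0,p)$ is independent and the rows of $E(G)\setminus E(G_0)$ are linearly independent after the columns of $V(G_0)$ are deleted.
\end{fact}

\begin{proof}
Sufficiency is clear. If $(G_0,p)$ is independent, then it is infinitesimally rigid, so its rows span all vectors that are supported on $V(G_0)$ and orthogonal to the trivial motions. Every combination of the other rows that is supported on $V(G_0)$ is such a vector. This gives necessity.
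\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Order the vertices of $G\boxtimes K_k$ according to an optimal ordering of $G$, keeping the copies of each vertex consecutive. If $X$ separates $v$ from the earlier vertices of $G$, then a copy of $v$ is separated from all earlier vertices by the copies of $X$ and the other copies of $v$. Hence $\adm(G\boxtimes K_k)\leq k(\adm(G)+1)$, and (i) implies (ii) by Theorem~\ref{thm:adm}. Clearly (ii) implies (iii).

Suppose that (i) fails, and let $t\geq2$. Some member of $\mathcal G$ contains $T$ and paths $P_e$ as in Lemma~\ref{lem:paths}. Let $G$ be the union of these paths. Since $G$ is connected, both $G\boxtimes K_d$ and $G\boxtimes K_{4d}$ are $d$-rigid. Let $H_0$ be a minimally $d$-rigid spanning subgraph of $G\boxtimes K_d\subseteq G\boxtimes K_{4d}$, and identify each vertex of $T$ with one of its copies in $H_0$. Every vertex of $G$ has $3d$ copies outside $H_0$. We can therefore give each path $P_e$ its own $d$ copies of each of its interior vertices.

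For $e=\{u,v\}$, list these copies as $w_1,\dots,w_m$ in their order along $P_e$ from $u$ to $v$, and put $w_0:=u$. Let $H_e$ be the graph in which $w_i$ is joined to $w_j$ whenever $0<|i-j|\leq d$, and $v$ is joined to the last $d-1$ vertices of the list. It is a subgraph of $G\boxtimes K_{4d}$ with $dm-\binom d2+d-1$ edges. Let $M_e$ be its rigidity matrix without the columns of $u$ and $v$.

The graph $H_e+uv$ is obtained from $K_{d+1}$ by adding vertices of degree $d$, so it is $d$-independent. In a generic framework, a combination of the rows of $H_e$ that is supported on $\{u,v\}$ is orthogonal to the trivial motions, and is thus a multiple of the row of $uv$. It follows that the rows of $M_e$ are independent. Now suppose that the framework is generic subject to $p(u)=p(v)$. The rotations about this common point give a $\binom d2$-dimensional subspace of the kernel of $M_e$. So $M_e$ has rank at most $dm-\binom d2$, and its rows are dependent. Since dependence is a closed condition, they are dependent whenever $p(u)=p(v)$.

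By Fact~\ref{fact:pin}, the graph $H_0\cup\bigcup_eH_e$ is $d$-independent, and each of its independent frameworks is injective on $T$. Extend it to a minimally $d$-rigid spanning subgraph $H$ of $G\boxtimes K_{4d}$. Every infinitesimally rigid framework of $H$ is independent, so $c_d(H)\geq t$. Thus (iii) fails.
\end{proof}

%============================================================================
\section{Graphs without large clique minors that need many locations}
%============================================================================

It remains to prove Theorem~\ref{thm:negative}. The graphs $H_e$ above compare the locations of two distant vertices, but together they contain a subdivision of $K_t$. In dimension four we can carry out the same comparison along wires that cross one another at single vertices.

We work in $\R^4$ and use homogeneous coordinates. Given a framework, we identify a vertex $v$ with the vector $(p(v),1)\in\R^5$. We identify a velocity $\dot p(v)$ with the linear form $f_v(x,\xi):=\dot p(v)\cdot(x-\xi p(v))$ on $\R^4\times\R$. Thus the velocities of $v$ are exactly the linear forms that vanish at $v$. Put
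\[
f[vw]:=f_v(w)+f_w(v).
\]
The equation of an edge $vw$ is then $f[vw]=0$. On a generic set of vertices, the numbers $f[vw]$ determine the velocities up to a trivial motion, because complete graphs are rigid.

A \defn{$k$-coupler} is a graph $J$ with two \defn{ends} $y,z$ and $k$ \defn{pivots} $x_1,\dots,x_k$ such that every generic framework of $J$ in $\R^4$ is independent and has the following property. There is a number $\gamma\neq0$ such that velocities of the ends and pivots extend to a motion of $J$ if and only if
\begin{equation}\label{eq:coupler}
f[yx_i]=\gamma f[zx_i]\qquad\text{for }i=1,\dots,k.
\end{equation}
The number $\gamma$ may depend on the framework, but it is the same for all $i$. The other vertices of $J$ are its \defn{inner} vertices.

The equations~\eqref{eq:coupler} are linearly independent, since only the $i$th involves $f_{x_i}$. Their linear combinations are exactly the combinations of the rows of $J$ that do not involve inner vertices, and each of these arises from the rows in just one way. So, when testing independence, we may replace a generically placed coupler by the equations~\eqref{eq:coupler}, provided that nothing else is attached to its inner vertices.

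\begin{lem}\label{lem:coupler}
There is a $2$-coupler with $9$ inner vertices and a $3$-coupler with $39$ inner vertices.
\end{lem}

\begin{proof}
Let $N:=\{y,z,c_1,\dots,c_4\}$ and $R:=\{r_1,\dots,r_5\}$. For $k\in\{2,3\}$, let $B_k$ consist of the complete bipartite graph between $N$ and $R$, together with vertices $s_1,\dots,s_k$, each joined to $c_1,\dots,c_4$. Take a generic framework of $B_k$, and let $\pi$ be a nonzero linear form that vanishes at $c_1,\dots,c_4$.

Let $f$ be a motion. Since $R$ is a basis of $\R^5$, there is a unique bilinear form $\phi$ with $f_r=-\phi(\cdot,r)$ for all $r\in R$. The edges between $N$ and $R$ say that $f_w=\phi(w,\cdot)$ for all $w\in N$. The quadratic form $Q(x):=\phi(x,x)$ therefore vanishes on $N\cup R$. The edges at $s_i$ say that $f_{s_i}+\phi(\cdot,s_i)=\theta_i\pi$ for some $\theta_i\in\R$, and evaluating at $s_i$ gives $\theta_i=Q(s_i)/\pi(s_i)$. Conversely, these formulas define a motion for every $\phi$ whose quadratic form vanishes on $N\cup R$. The space of motions thus has dimension $25-11=14=4|V(B_k)|-|E(B_k)|$, so the framework is independent. Moreover,
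\begin{gather*}
f[ys_i]=\theta_i\pi(y),\qquad f[zs_i]=\theta_i\pi(z),\qquad f[yz]=Q(y+z),\\
f[s_1s_2]=\theta_1\pi(s_2)+\theta_2\pi(s_1)+Q(s_1)+Q(s_2)-Q(s_1+s_2).
\end{gather*}
In particular, $f[ys_i]=\gamma f[zs_i]$ for all $i$, where $\gamma:=\pi(y)/\pi(z)$.

Let $k=2$. Since $y,z,s_1,s_2$ are linearly independent, the six points $y$, $z$, $y+z$, $s_1$, $s_2$, $s_1+s_2$ impose independent conditions on the $15$-dimensional space of quadratic forms. Each of the nine generic points $c_i$ and $r_j$ imposes one further condition. Hence we may prescribe the values of $Q$ at $y+z$, $s_1$, $s_2$ and $s_1+s_2$, while keeping $Q$ zero on $N\cup R$. Equivalently, we may prescribe $f[yz]$, $f[zs_1]$, $f[zs_2]$ and $f[s_1s_2]$. Together with~\eqref{eq:coupler}, these numbers determine the velocities of $y,z,s_1,s_2$ up to a trivial motion. So $B_2$ is a $2$-coupler with pivots $s_1,s_2$.

For $k=3$, the same count shows that we may prescribe $f[yz]$, $f[zs_1]$, $f[zs_2]$ and $f[zs_3]$ in a motion of $B_3$. Add new vertices $x_1,x_2,x_3$ to $B_3$, and for each $i$ attach a $2$-coupler with ends $s_i,x_i$ and pivots $y,z$. These couplers may be replaced by the equations
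\[
f[ys_i]=\gamma_if[yx_i],\qquad f[zs_i]=\gamma_if[zx_i]\qquad(i=1,2,3),
\]
where $\gamma_i\neq0$. Since the six numbers $f_{x_i}(y)$ and $f_{x_i}(z)$ can be chosen freely, the resulting framework is independent. All its motions satisfy~\eqref{eq:coupler}. Conversely, let velocities of $y,z,x_1,x_2,x_3$ satisfying~\eqref{eq:coupler} be given. Choose a motion of $B_3$ with the given value of $f[yz]$ and with $f[zs_i]=\gamma_if[zx_i]$ for all $i$. After adding a trivial motion, it has the given velocities at $y$ and $z$, and all six equations hold. We have thus built a $3$-coupler, with $12+3\cdot9=39$ inner vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
First let $d=4$. Let $T$ be a set of $t$ vertices. The \defn{base} consists of a clique $A=\{a_1,\dots,a_4\}$, three vertices $b_1,b_2,b_3$, and $T$, where each vertex outside $A$ is joined to all of $A$. It is minimally $4$-rigid.

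Draw the complete graph on $T$ in the plane with straight edges, no three of which cross at one point. We call its edges \defn{wires}. Place a new vertex at every crossing, and then subdivide every edge of the resulting plane graph twice. Call the subdividing vertices \defn{nodes}, and the plane graph obtained $P$. We label the edges of $P$ as follows.
\begin{itemize}
\item Each edge at a vertex $u\in T$ has label $\{u\}$.
\item At each crossing, the two edges of one wire have label $\{a_1,a_2\}$, and the two edges of the other wire have label $\{a_3,a_4\}$.
\item Each edge between two nodes is labelled by a $2$-element subset of $A$ that meets the labels of its two neighbouring edges, except for labels of the form $\{u\}$.
\end{itemize}
The two labels at a node have at most three elements between them. Complete their union to a set of size three with elements of $A$, and call its members the \defn{ports} of the node.

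We construct a graph $G$ from the base and the vertices of $P$. Keep each edge of $P$ with an end in $T$. Replace every other edge of $P$ by a $2$-coupler with the same ends, whose pivots are the two elements of its label. For each node $y$, add a new vertex $z_y$ joined to the three ports of $y$, and attach a $3$-coupler with ends $y,z_y$ and pivots $b_1,b_2,b_3$. All couplers have their own inner vertices. The graph $G$ has $O(t^4)$ vertices.

Let $p$ be either generic, or generic subject to one pair of vertices of $T$ having the same location. We determine whether $(G,p)$ is independent. In both cases the base is independent, and all couplers are placed generically, since they avoid $T$. By Fact~\ref{fact:pin}, we may set the velocities of the base to zero, so that $f[wx]=f_w(x)$ for every base vertex $x$. We also replace each coupler by its equations. Let $\mathcal H$ be the $2$-dimensional space of linear forms that vanish at $b_1,b_2,b_3$. A member of $\mathcal H$ is determined by its values at any two vertices of $A$, and these values are arbitrary.

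Consider a node $y$, and write $z:=z_y$. The equations of its $3$-coupler say that $h:=f_y-\gamma f_z$ lies in $\mathcal H$, and the three edges at $z$ say that $f_z$ vanishes at the ports. Each $h\in\mathcal H$ comes from exactly one solution of these six equations. Indeed, $y$, $z$ and the ports form a basis of $\R^5$, and $f_z$ must vanish at $z$ and at the ports and take the value $-h(y)/\gamma$ at $y$. As there are eight unknowns, the six equations are independent. We may therefore eliminate them and replace $f_y$ and $f_z$ by the single unknown $h\in\mathcal H$. Note that $f_y$ agrees with $h$ at the ports.

At a crossing $w$, the velocity $f_w$ is determined by its values on $A$, and these values are arbitrary. We replace $f_w$ by two unknowns in $\mathcal H$, one agreeing with $f_w$ on $\{a_1,a_2\}$ and the other on $\{a_3,a_4\}$, and assign each to the wire with that label.

The remaining equations now split into separate systems, one for each wire. Let $h_1,\dots,h_m\in\mathcal H$ be the unknowns along the wire from $u$ to $v$. A $2$-coupler on this wire says that $h_j-\gamma_jh_{j+1}$ vanishes at two vertices of $A$, where $\gamma_j\neq0$. Hence the system of the wire is
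\[
h_1(u)=0,\qquad h_j=\gamma_jh_{j+1}\quad(1\leq j<m),\qquad h_m(v)=0 .
\]
It has $2m$ scalar equations in $2m$ scalar unknowns, and it is singular exactly when some nonzero member of $\mathcal H$ vanishes at both $u$ and $v$. This never happens if $p$ is generic, and it does happen if $p(u)=p(v)$. So $G$ is $4$-independent. Since dependence is a closed condition, every independent framework of $G$ is injective on $T$.

Joining all vertices of $G$ to all of $A$ gives a $4$-rigid graph. We can therefore extend $G$ to a minimally $4$-rigid graph $G'$ by adding edges with an end in $A$. Every infinitesimally rigid framework of $G'$ is independent, so $c_4(G')\geq t$.

Let $P'$ be obtained from $P$ by adding each vertex $z_y$, joined to $y$ and to the neighbour of $y$ in $T$ if there is one. Then $P'$ is planar. The graph $G'-(A\cup\{b_1,b_2,b_3\})$ is a subgraph of a graph obtained from $P'$ by gluing cliques with at most $41$ vertices along edges, one clique for each coupler. Such a graph has no $K_{42}$ minor. As we deleted seven vertices, $G'$ has no $K_{49}$ minor. This completes the case $d=4$.

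For $d>4$, add $d-4$ vertices to $G'$ one at a time, each joined to all previous vertices. The result has no $K_{d+45}$ minor. By the coning theorem of Whiteley~\cite{Wcone}, each step turns a minimally rigid graph into a minimally rigid graph in the next dimension. Moreover, an independent framework of the new graph projects from the new vertex to an independent framework of the old graph in a general hyperplane. Equal locations have equal projections, so every independent framework of the final graph is again injective on $T$.
\end{proof}

\end{document}
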